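\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\FH}{\mathsf{FH}}
\newcommand{\FIFD}{\mathsf{FIFD}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\NQGL}{\mathbf{NQGL}}
\newcommand{\QK}{\mathbf{QK}}
\newcommand{\QKf}{\mathbf{QK4}}
\newcommand{\QGL}{\mathbf{QGL}}

\title{Fixed-points by iteration in predicate modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The de Jongh-Sambin fixed-point theorem fails for the predicate modal logic $\QGL$, but Iwata and Kurahashi proved that it holds, effectively, for $\QK + \Box^{n+1}\bot$.
We give a short syntactic proof of their theorem.
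The fixed-point of $A(p)$ is the iterate $A^{n+1}(\top)$, and one lemma suffices to verify this.
We also give direct proofs of their results that the class $\FIFD$ lacks the fixed-point property and that $\NQGL$ lacks the Craig interpolation property.
\end{abstract}

\section{Introduction}

A modal formula $A(p)$ is \textit{modalized in $p$} if $p$ occurs in it only under $\Box$.
By the theorem of de Jongh and Sambin \cite{Sam76}, each such propositional formula has a fixed-point in the provability logic $\GL$: some formula $B$ in the remaining variables of $A(p)$ satisfies $\GL \vdash B \leftrightarrow A(B)$.
Sacchetti \cite{Sac99} obtained the same conclusion for $\mathbf{K} + \Box^{n+1}\bot$, although, as reported in \cite[Remark 4.8]{IK20}, without an algorithm.

Quantifiers change the picture.
Montagna \cite{Mon84} found a modalized formula with no fixed-point in $\QGL$, the predicate version of $\GL$, and Smory\'nski \cite{Smo87} found a simpler one.
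Iwata and Kurahashi \cite{IK20} showed that fixed-points reappear once the height is bounded.
Their main theorem \cite[Theorem 4.1]{IK20} says that every modalized formula has an effectively calculable fixed-point in $\QK + \Box^{n+1}\bot$.

Their proof uses two special operations.
One truncates a formula at a given modal depth, and the other substitutes different formulas for $p$ at different depths.
These operations define a sequence of approximations, each built from all the earlier ones.
Five lemmas \cite[Lemmas 4.3--4.7]{IK20} then show that the approximations agree with each other and solve the equation.

The purpose of this paper is to show that neither operation is needed.
Put $B :\equiv A^{n+1}(\top)$.
Then $B$ and $A(B)$ are two substitution instances of the same formula $A^{n+1}(p)$.
They differ only under at least $n+1$ boxes, and $\Box^{n+1}\bot$ makes any such difference irrelevant.
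Table \ref{Tab} compares the two proofs.

\begin{table}[ht]
	\centering
	\caption{Two proofs of the fixed-point theorem for $\QK + \Box^{n+1}\bot$}\label{Tab}
	\begin{tabular}{lll}
	\toprule
	 & Iwata and Kurahashi & Section \ref{SecMain} \\ \midrule
	fixed-point & course-of-values recursion & $A^{n+1}(\top)$ \\
	substitution & depends on depth & ordinary \\
	truncation & used & not used \\
	lemmas & five & one \\ \bottomrule
	\end{tabular}
\end{table}

The ingredients are familiar.
Solving a guarded equation by iteration is the idea of Banach's contraction principle, and is standard in the semantics of guarded recursion (cf.\ \cite{BMSS12}).
In $\GL$, the first iterate $\Box C(\top)$ is a fixed-point of $\Box C(p)$ (cf.\ \cite{Sam76}).
Kurahashi and Okawa \cite{KO22} showed that the $n$-th iterate of $\Box C(p)$ at $\top$ is a fixed-point in $\mathbf{K} + \Box(\Box^n p \to p) \to \Box p$ when all depths of $p$ are congruent modulo $n$.
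Our lemma is a variant of the truncation lemma \cite[Lemma 4.4]{IK20}, and we prove it from the axioms.
Our contribution is the observation that, applied to $A^{n+1}(p)$, it gives the whole theorem.

In Section \ref{SecPre}, we fix the notation.
In Section \ref{SecMain}, we prove the main theorem and derive the local fixed-point property for frames of finite height.
Section \ref{SecNeg} is a supplement, independent of Section \ref{SecMain}, in which we shorten the proofs of two negative results of \cite{IK20}.
The results of \cite[Section 6]{IK20} on $\Sigma$-formulas are not discussed.

\section{Preliminaries}\label{SecPre}

\subsection{Predicate modal logic}

We follow the terminology of \cite{IK20}.
The \textit{$\mathcal{L}$-formulas} are built from $\top$, $\bot$ and formulas $P(u_1, \ldots, u_r)$ by means of $\neg$, $\to$, $\forall$ and $\Box$.
Allowing also one propositional variable $p$ gives the \textit{$\mathcal{L}'$-formulas}.
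The other connectives are the usual abbreviations, and $\equiv$ denotes identity of formulas.
We write $\Box^n F$ for $F$ prefixed by $n$ boxes, so that $\Box^0 \bot \equiv \bot$.

The system $\QK$ is classical predicate logic for $\mathcal{L}$ together with the distribution axiom $\Box(F \to G) \to (\Box F \to \Box G)$ and the rule of necessitation.
Besides propositional logic, we use two derived rules of $\QK$.
\begin{description}
\item[($\forall$)] From $S \to (F \leftrightarrow G)$, where $S$ is a sentence, infer $S \to (\forall u F \leftrightarrow \forall u G)$.
\item[($\Box$)] From $S \to (F \leftrightarrow G)$, infer $\Box S \to (\Box F \leftrightarrow \Box G)$.
\end{description}
The first is predicate logic.
For the second, apply necessitation and distribution to $S \to (F \to G)$ and to $S \to (G \to F)$.

\subsection{Substitution and iteration}\label{SecSub}

We write $A(F)$ for the result of replacing each $p$ in $A(p)$ by $F$.
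The \textit{iterates} of $A(p)$ are
\[
	A^0(p) :\equiv p, \qquad A^{k+1}(p) :\equiv A(A^k(p)).
\]
Since substitution is associative,
\begin{equation}\label{Ecomm}
	A(A^k(F)) \equiv A^k(A(F)).
\end{equation}

As in \cite{IK20}, one may first rename the bound variables of $A(p)$ so that none of them is also free in $A(p)$.
Then no variable is captured when $A^k(p)$ or $A^k(\top)$ is formed.
The proof in Section \ref{SecMain} works with or without this renaming, so it covers both capture-avoiding and literal substitution.

\subsection{Kripke semantics and fixed-point properties}

A \textit{Kripke frame} consists of a non-empty set of worlds, a relation $\prec$ on it, and non-empty domains $D_w$ such that $w \prec w'$ implies $D_w \subseteq D_{w'}$.
A \textit{model} interprets the predicate symbols on each $D_w$.
At a world $w$, quantifiers range over $D_w$, and $\Box$ ranges over the worlds $w'$ with $w \prec w'$.
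A formula is \textit{valid} in a frame if its universal closure is true at every world of every model on the frame.
The theorems of $\QK$ are valid in all frames.

A frame has \textit{height at most $n$} if it contains no chain $w_0 \prec \cdots \prec w_{n+1}$.
In that case it validates $\Box^{n+1}\bot$.
Let $\FH$ be the class of transitive frames of finite height, $\FI$ the class of transitive irreflexive frames with finitely many worlds, and $\FIFD$ the class of frames in $\FI$ with finite domains.
Thus $\FIFD \subseteq \FI \subseteq \FH$.

\begin{defi}[\cite{IK20}]
A class of frames has the \textit{fixed-point property} if, for each $A(p)$ modalized in $p$, some $\mathcal{L}$-formula $B$ in the predicate symbols of $A(p)$ makes $B \leftrightarrow A(B)$ valid in every frame of the class.
If $B$ is allowed to depend on the frame, we speak of the \textit{local fixed-point property}.
\end{defi}

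\section{The fixed-point theorem for $\QK + \Box^{n+1}\bot$}\label{SecMain}

Our goal is the following explicit form of \cite[Theorem 4.1]{IK20}.

\begin{thm}\label{Main}
Let $A(p)$ be an $\mathcal{L}'$-formula modalized in $p$, let $n \in \mathbb{N}$, and put $B :\equiv A^{n+1}(\top)$.
Then
\[
	\QK \vdash \Box^{n+1}\bot \to (B \leftrightarrow A(B)).
\]
The formula $B$ is an $\mathcal{L}$-formula, it is computable from $A(p)$ and $n$, and its predicate symbols and free variables are among those of $A(p)$.
\end{thm}

The proof needs one definition and one lemma.

\begin{defi}
An $\mathcal{L}'$-formula is \textit{$m$-modalized} if each occurrence of $p$ in it lies in the scope of at least $m$ boxes.
\end{defi}

\begin{lem}\label{Deep}
If $C(p)$ is $m$-modalized, then for all $\mathcal{L}$-formulas $F$ and $G$,
\[
	\QK \vdash \Box^m \bot \to (C(F) \leftrightarrow C(G)).
\]
\end{lem}

\begin{proof}
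We use induction on $C(p)$, for all $m$ simultaneously.
If $m = 0$, or if $p$ does not occur in $C(p)$, the displayed formula is a tautology.
This covers all atomic cases, because $C(p) \equiv p$ forces $m = 0$.
So let $m \geq 1$.
\begin{itemize}
\item If $C$ is $\neg D$ or $D \to E$, its immediate subformulas are $m$-modalized.
Apply propositional logic to the induction hypothesis.
\item If $C$ is $\forall u D$, then $D$ is $m$-modalized.
Apply ($\forall$) to the induction hypothesis, noting that $\Box^m\bot$ is a sentence.
\item If $C$ is $\Box D$, then $D$ is $(m-1)$-modalized, so the induction hypothesis gives $\QK \vdash \Box^{m-1}\bot \to (D(F) \leftrightarrow D(G))$.
Apply ($\Box$). \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Each occurrence of $p$ in $A(A^k(p))$ belongs to a copy of $A^k(p)$, and that copy lies under a box of $A$.
Hence $A^k(p)$ is $k$-modalized, by induction on $k$.
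Lemma \ref{Deep} with $C :\equiv A^{n+1}(p)$, $F :\equiv \top$ and $G :\equiv A(\top)$ gives
\[
	\QK \vdash \Box^{n+1}\bot \to \bigl( A^{n+1}(\top) \leftrightarrow A^{n+1}(A(\top)) \bigr).
\]
The left side of the equivalence is $B$, and the right side is $A(B)$ by (\ref{Ecomm}).
The other assertions hold because $B$ arises from $\top$ by $n+1$ substitutions into $A(p)$.
Each of them yields an $\mathcal{L}$-formula and adds only predicate symbols and free variables of $A(p)$.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item Without the quantifier case, this is a proof of Sacchetti's theorem for $\mathbf{K} + \Box^{n+1}\bot$.
\item The fixed-point is unique up to equivalence.
If $\QK + \Box^{n+1}\bot$ proves $F \leftrightarrow A(F)$, then it proves $F \leftrightarrow A^{n+1}(F)$ by replacement of equivalents, and hence $F \leftrightarrow B$ by Lemma \ref{Deep}.
In particular, $B$ is equivalent in this logic to the fixed-point of \cite{IK20}, although it may be longer.
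\item The exponent $n+1$ cannot be lowered in general.
Take $A(p) :\equiv \Diamond p$, and a frame with worlds $0, \ldots, n$ in which $i \prec j$ iff $j < i$.
For each $k \leq n$, the world $k$ satisfies $\Box^{n+1}\bot$ and $\Diamond^k\top$, but not $\Diamond^{k+1}\top$.
\end{enumerate}
\end{rem}

\begin{cor}[{\cite[Corollary 4.9]{IK20}}]
The local fixed-point property holds for $\FH$, and hence for $\FI$ and $\FIFD$.
\end{cor}

\begin{proof}
A frame of height at most $n$ validates $\QK$ and $\Box^{n+1}\bot$.
By Theorem \ref{Main}, it validates $B \leftrightarrow A(B)$ for $B :\equiv A^{n+1}(\top)$.
\end{proof}

\section{Failure of the fixed-point property for $\FIFD$ and of interpolation for $\NQGL$}\label{SecNeg}

We turn to the case where no bound on the height is fixed.
Let $\QKf$ be $\QK$ with the axioms $\Box F \to \Box\Box F$.
Tanaka's system $\NQGL$ \cite{Tana18} extends $\QKf$ by the rule $\mathbf{BL}$, which infers $F$ from the premises $\Box^{n+1}\bot \to F$ for all $n \in \mathbb{N}$.
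Every frame in $\FH$ validates $\QKf$ and some $\Box^{n+1}\bot$, and therefore validates $\NQGL$.

A logic has the \textit{Craig interpolation property} if, whenever it proves an implication $F \to F'$ between sentences, it proves $F \to G$ and $G \to F'$ for some sentence $G$ in their common predicate symbols.

\begin{thm}[{\cite[Theorems 3.6 and 5.2]{IK20}}]\label{Neg}\leavevmode
\begin{enumerate}
\item The fixed-point property fails for $\FIFD$.
Hence it fails for $\FI$ and $\FH$, and the fixed-point theorem fails for $\NQGL$.
\item The Craig interpolation property fails for $\NQGL$.
\end{enumerate}
\end{thm}

We use Smory\'nski's formula $A(p) :\equiv \forall u \Box(p \to P(u))$ from \cite{Smo87}, and the finite versions of his model introduced in \cite{IK20}.
As in \cite{IK20}, the second part follows the classical route from interpolation and uniqueness to fixed-points (cf.\ \cite{Smo78}).
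We work in the finite models throughout, so neither Smory\'nski's infinite model nor Tanaka's completeness theorem is needed.

The model $\mathcal{M}_k$ has worlds $0, \ldots, k$, with $i \prec j$ iff $j < i$.
Its domains are $D_i := \{i, \ldots, k+2\}$, and $P(a)$ is true at $i$ iff $a \neq i+1$.
Its frame belongs to $\FIFD$.

Let $B$ be a sentence, possibly with parameters from $D_k$.
If $j < i$ and $a \in D_i$, then $P(a)$ fails at $j$ exactly when $a = i$ and $j = i-1$.
So $A(B)$ is true at $i$ iff $i = 0$ or $B$ is false at $i-1$.
Consequently, however the other predicate symbols are interpreted,
\begin{equation}\label{Epar}
	\begin{split}
	& B \leftrightarrow A(B) \text{ is true throughout } \mathcal{M}_k \\
	& \qquad \iff B \text{ is true exactly at the even worlds.}
	\end{split}
\end{equation}

Call $t_i(a) := \min(a - i, 2)$ the \textit{type} of $a \in D_i$ at $i$.
The \textit{modal depth} of a formula is the greatest number of nested boxes in it.

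\begin{lem}\label{Type}
Let $C(u_1, \ldots, u_r)$ be an $\mathcal{L}$-formula of modal depth at most $d$ with no predicate symbol other than $P$.
Let $i, j$ be worlds of $\mathcal{M}_k$ such that $i = j$ or $i, j \geq 2d$.
If $a_s \in D_i$, $b_s \in D_j$ and $t_i(a_s) = t_j(b_s)$ for all $s$, then
\[
	\mathcal{M}_k, i \models C(a_1, \ldots, a_r) \iff \mathcal{M}_k, j \models C(b_1, \ldots, b_r).
\]
\end{lem}

\begin{proof}
We use induction on $C$.
The Boolean cases are immediate.
\begin{itemize}
\item The formula $P(a)$ is true at $i$ iff $t_i(a) \neq 1$, which settles the atomic case.
\item Each of the types $0, 1, 2$ is realized at every world.
So a counterexample to $\forall u E$ at either world can be matched by an element of the same type at the other.
\item Let $C \equiv \Box E$, so that $d \geq 1$.
By symmetry, it suffices to find for each $i' < i$ some $j' < j$ such that the hypotheses hold for $i'$, $j'$ and $d-1$.
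Note that $t_{i'}(a_s) = \min(t_i(a_s) + i - i', 2)$, and similarly for $t_{j'}(b_s)$.
If $i = j$, take $j' := i'$.
Otherwise $i, j \geq 2d$.
If $i' = i-1$, take $j' := j-1$.
If $i' \leq i-2$, take $j' := \min(i', 2d-2)$.
In this last case $j' \leq j-2$, so all the types become $2$, and either $i' = j'$ or $i', j' \geq 2d-2$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Neg}]
1. Let $B$ be an $\mathcal{L}$-formula of modal depth $d$ with no predicate symbol other than $P$, and let $k := 2d+1$.
If $B$ has free variables, choose the bound variable of $A(p)$ distinct from them and give them all the value $k+2$, which has type $2$ at every world.
By Lemma \ref{Type}, $B$ has the same truth value at the worlds $2d$ and $2d+1$.
By (\ref{Epar}), $B \leftrightarrow A(B)$ fails somewhere in $\mathcal{M}_k$.

2. Take new unary predicate symbols $Q_0$ and $Q_1$.
For $e = 0, 1$, put
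\[
	F_e :\equiv \forall v Q_e(v), \qquad H_e :\equiv (F_e \leftrightarrow A(F_e)) \land \Box(F_e \leftrightarrow A(F_e)),
\]
and let $X :\equiv H_0 \land H_1 \to (F_0 \leftrightarrow F_1)$.
The formula $F_0 \leftrightarrow F_1$ tautologically implies $(F_0 \to P(u)) \leftrightarrow (F_1 \to P(u))$, so the rules ($\Box$) and ($\forall$) give
\[
	\QK \vdash \Box(F_0 \leftrightarrow F_1) \to (A(F_0) \leftrightarrow A(F_1)).
\]
Also $\QKf \vdash H_e \to \Box H_e$.
Thus, in $\QKf$, the formula $\Box X \land H_0 \land H_1$ implies in turn $\Box(F_0 \leftrightarrow F_1)$, $A(F_0) \leftrightarrow A(F_1)$ and $F_0 \leftrightarrow F_1$.
This shows $\QKf \vdash \Box X \to X$.
By induction on $n$, we get $\QKf \vdash \Box^n\bot \to X$ for every $n$.
The rule $\mathbf{BL}$ yields $\NQGL \vdash X$, and therefore
\[
	\NQGL \vdash H_0 \land F_0 \to (H_1 \to F_1).
\]

Suppose that this implication has an interpolant $G$, of modal depth $d$.
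Then $G$ has no predicate symbol other than $P$.
In $\mathcal{M}_{2d+1}$, interpret both $Q_0$ and $Q_1$ as the whole domain at even worlds and as the empty set at odd worlds.
By (\ref{Epar}), $H_0$ and $H_1$ are true everywhere.
Since the frame validates $\NQGL$, so are $F_0 \to G$ and $G \to F_1$.
Hence $G$ is true at $2d$ and false at $2d+1$, contrary to Lemma \ref{Type}.
\end{proof}

\end{document}
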